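\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\BD}{\mathbb D}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sd}{\mathsf d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
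\newcommand{\ra}{\rangle}

\title{Parabolic Transmission Problems with Free Interfaces\\ and Arbitrary Contact Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-phase Stefan problem with Gibbs--Thomson law is well-posed if the interface meets the wall of the container at any angle strictly between $0$ and $\pi$. We prove this in every dimension, for a class of quasilinear systems which also contains the Verigin problem and models for the solidification of alloys. In addition, nondegenerate local minimizers of the free energy are shown to be exponentially stable. The basis is a maximal regularity theorem in which the equations are neither reflected at the wall nor allowed to degenerate.
\end{abstract}

\section{Introduction}

Sharp interface models for phase transitions couple diffusion equations in two phases with a geometric law on the surface separating them. The prototype is the Stefan problem with Gibbs--Thomson law. As long as the surface keeps away from the wall of the container, its strong solutions are well understood, through the work of E.V.~Radkevich~\cite{Rad}, J.~Escher, J.~Pr\"uss, and G.~Simonett~\cite{EPS}, and J.~Pr\"uss, G.~Simonett, and R.~Zacher~\cite{PSZ}. The general theory is presented in~\cite{PS16}.

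A solidification front or a meniscus, however, usually touches the wall. It does so at the angle given by Young's law, which for isotropic surface tension is a right angle only if the wall prefers neither phase. The theory of strong solutions has been confined to this exceptional case, in which the equations can be reflected. M.~Rauchecker~\cite{Rau} treats the Stefan problem with equal constant coefficients in two- and three-dimensional cylinders, J.~Pr\"uss, G.~Simonett, and M.~Wilke~\cite{PSW} the Verigin problem in a capillary, and H.~Abels, M.~Rauchecker, and M.~Wilke~\cite{ARW} the quasi-stationary Mullins--Sekerka problem. For the latter, S.~Hensel and K.~Stinson~\cite{HS} construct weak solutions with a general angle. Weak solutions of the Stefan problem with Gibbs--Thomson law go back to S.~Luckhaus~\cite{Luc}.

With such problems in view, H.~Amann~\cite{Ama20} proved maximal $L_p$~regularity for a linear scalar transmission problem whose interface meets the wall at an arbitrary angle. In that work the interface is fixed, and the diffusion is made to degenerate at the contact line. In the physical models the diffusion does not degenerate, and the contact line moves.

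Other angles have also been studied in fluid dynamics. We mention the planar results of H.~Kn\"upfer and N.~Masmoudi~\cite{KM} on Darcy flow and of M.V.~Gnann et al.~\cite{GKLMS} on Stokes flow with a small angle, and the a~priori estimates of Y.~Guo, I.~Tice, and X.~Yang~\cite{GTY} near three-dimensional capillary equilibria.

In this paper we remove the restriction on the angle for phase transitions. We obtain local well-posedness for large data, smoothness of the contact line, and stability of energy minimizers. There is no condition on the dimension or on the shape of the smooth container. The equations may form a quasilinear system with cross diffusion, and the surface tension may be anisotropic. To our knowledge, already the case of the heat equation in a planar domain is new.

Several of our tools are known. Gaining a little integrability beyond the energy estimate is an idea of N.G.~Meyers~\cite{Mey}. It was applied to resolvents by K.~Gr\"oger and J.~Rehberg~\cite{GR} and, by means of \v{S}ne\u{\i}berg's theorem~\cite{Sne}, to quasilinear systems by H.~Meinlschmidt~\cite{Mei}, among others. It is classical that solutions can be differentiated along an edge, and norms combining such derivatives with two-dimensional slices are used in~\cite{GTY}. The transformation to a fixed domain is due to E.~Hanzawa~\cite{Han}, and the parameter argument for smoothness to S.~Angenent~\cite{Ang}. What we add is a scale of spaces in which the coupled problem of mixed order can be extrapolated, and a H\"older theory on this scale in which the nonlinear terms can be estimated.

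\section{The Main Result}

Let $\Omega$ be a bounded domain in $\R^m$, $m\ge2$, with smooth boundary $\Gamma$ and inner unit normal $\nu$. A \emph{membrane} is here a compact hypersurface $S$ of $\overline\Omega$ with (possibly empty) boundary $\Sigma=S\cap\Gamma$, which meets $\Gamma$ transversally and divides $\Omega$ into two open sets $\Omega_+$ and $\Omega_-$, one on each of its sides. None of these sets need be connected. The unit normal $n$ of $S$ points into $\Omega_-$.

We look for a moving membrane $S(t)$, with normal velocity $V$, and functions $U^\pm\colon\Omega_\pm(t)\to\R^{N_\pm}$. We write $\gamma U$ for the pair of traces of $U^+$ and $U^-$ on $S(t)$. A linear subspace $\cT$ of $\R^{N_+}\times\R^{N_-}$ specifies the transmission conditions. The problem is
\begin{equation}\label{P}
\begin{aligned}
\partial_te_\pm(U)-\operatorname{div}\bigl(a_\pm(U)\nabla U\bigr)&=f_\pm(U)&&\text{in }\Omega_\pm(t),\\
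\bigl(a_\pm(U)\nabla U\bigr)\nu&=0&&\text{on }\Gamma\setminus\Sigma(t),\\
\gamma U&\in\cT&&\text{on }S(t),\\
\bigl((a_+\nabla U^+)n,\,-(a_-\nabla U^-)n\bigr)+V\,l(\gamma U)&\perp\cT&&\text{on }S(t)\setminus\Sigma(t),\\
H_\sigma&=\varpi(\gamma U)&&\text{on }S(t),\\
\nabla\sigma(n)\cdot\nu&=\omega&&\text{on }\Sigma(t),
\end{aligned}
\end{equation}
where $H_\sigma:=\operatorname{div}_{S(t)}\nabla\sigma(n)$. The last three lines are the Stefan condition, the Gibbs--Thomson law, and Young's law. If $\sigma(n)=|n|$, then $H_\sigma$ is the sum of the principal curvatures, positive for convex $\Omega_+$, and $\omega$ is the cosine of the contact angle.

The following assumptions are made throughout.
\begin{itemize}
\item[(A1)] $e_\pm$, $a_\pm$, $f_\pm$ are smooth on open sets $O_\pm\subset\R^{N_\pm}$. The matrices $e'_\pm$ are symmetric and positive definite. The $a_\pm(U)$ are linear maps of $\R^{N_\pm\times m}$ with $a_\pm(U)\xi:\xi>0$ for $\xi\ne0$.
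\item[(A2)] $\varpi$ and $\vartheta>0$ are smooth real functions on $\cT\cap(O_+\times O_-)$, and $l=\vartheta\nabla\varpi$, the gradient being taken in $\cT$.
\item[(A3)] $\sigma\in C^\infty(\R^m\setminus\{0\})$ is positive and positively homogeneous of degree one, its Hessian at $n$ is positive definite on $n^\perp$, and $\omega\in C^\infty(\Gamma)$.
\end{itemize}
The functions in (A1) and (A2) may also depend smoothly on $x\in\overline\Omega$. This is suppressed in the notation.

\begin{theorem}\label{thm-main}
Let $S$ be a smooth membrane and $U_0^\pm\in C^\infty(\overline\Omega_\pm,O_\pm)$. Suppose that $\gamma U_0\in\cT$, that the last two equations of \eqref{P} hold, and that $l(\gamma U_0)$ vanishes nowhere on $S$. Then there exist $T>0$, $q>2$, and a solution of \eqref{P} on $(0,T)$ with these initial values and the following properties.
\begin{itemize}
\item[\rm(i)] $S(t)$ is a membrane of class $C^{3-2/q}$. The contact line $\Sigma(t)$ and the surface $S(t)\setminus\Sigma(t)$ are smooth and depend smoothly on $t>0$.
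\item[\rm(ii)] $U^\pm$ is continuous up to the boundary of its phase for $t\ge0$, it is smooth for $t>0$ except at the contact line, and $\nabla U^\pm(t)\in L_q$.
\end{itemize}
The solution is unique and depends Lipschitz continuously on the data, in the sense of Theorem~\ref{thm-loc}.
\end{theorem}

No compatibility condition is imposed on the initial fluxes. Theorem~\ref{thm-loc} also admits data which are singular at $\Sigma$, and its class of data is preserved by the evolution.

Of particular interest is the case in which
\begin{equation}\label{thermo}
f_\pm=0,\quad e_\pm=\psi_\pm',\quad \varpi(U^+,U^-)=\psi_+(U^+)-\psi_-(U^-),\quad\vartheta=1
\end{equation}
with potentials $\psi_\pm$. Let $\cK$ be the finite-dimensional space of all locally constant functions $\vp$ on $\Omega\setminus S$ with $\gamma\vp\in\cT$. Then the integrals $\int e(U)\cdot\vp$, $\vp\in\cK$, are conserved, and the free energy
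\[
\mathcal F:=\sum_\pm\int_{\Omega_\pm}\bigl(\psi_\pm'(U)\cdot U-\psi_\pm(U)\bigr)+\mathcal E,\qquad
\mathcal E:=\int_S\sigma(n)-\int_{\Gamma\cap\partial\Omega_+}\omega,
\]
is nonincreasing. An \emph{equilibrium} is a pair $(U_*,S)$ as in Theorem~\ref{thm-main} with $U_*\in\cK$. It is a critical point of $\mathcal F$ under the constraints given by the conservation laws.

\begin{theorem}\label{thm-stab}
Assume \eqref{thermo}. An equilibrium at which the constrained second variation of $\mathcal F$ is positive is stable. Each solution starting sufficiently close to it exists for all time and converges exponentially to an equilibrium.
\end{theorem}

The hypothesis and the norms are spelled out in \eqref{pos} and Theorem~\ref{thm-glob}.

\begin{examples}
(a) (The Stefan problem) Let $N_\pm=1$ and let $\cT$ be the diagonal. Then $U$ is continuous, and the conditions on $S(t)$ take the form
\[
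a_+\partial_nU^+-a_-\partial_nU^-=L(U)V,\qquad H_\sigma=\varpi(U).
\]
We require $L\varpi'<0$. The classical model has $e_\pm=c_\pm U$, a constant latent heat $L>0$, and $\varpi=-U$. The thermodynamically consistent model of~\cite{PSZ}, without kinetic undercooling, has $e_\pm=F_\pm-UF_\pm'$, $\varpi=F_--F_+$, and $L=-U\varpi'$, where $U>0$ is the temperature and $F_\pm$ are the free energy densities.

(b) (The Verigin problem \cite{PS18}, \cite{PSW}) Assume \eqref{thermo} with $N_\pm=1$. Let $U$ be the chemical potential, $\psi_\pm$ the pressure, and $\psi'_\pm>0$ the density. For $\cT=\R^2$ we obtain compressible two-phase Darcy flow without phase transition. If $\cT$ is the diagonal, we obtain the model with phase transition, and $l\ne0$ means that the densities differ. Gravity enters through the dependence on~$x$.

(c) (Alloys) If \eqref{thermo} holds, $N_+=N_->1$, and $\cT$ is the diagonal, then \eqref{P} describes the solidification of a mixture, written in entropy variables, with Onsager matrices $a_\pm$ (cf.~\cite{GNS}).
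\end{examples}

There are two difficulties. First, $\nabla U$ is in general unbounded at the contact line, with a rate which depends on the angle and on the solution. Second, the linearized problem is of mixed order, so that $U$ and the interface have different parabolic scalings.

We never determine the singularities. An energy estimate, valid for every angle, gives the resolvent in $W_2^1$, and extrapolation gives it in $W_q^1$ for some $q>2$. In two dimensions this suffices to control $U$ uniformly. Since the contact line has codimension two, the equations can be differentiated arbitrarily often in the remaining $m-2$ directions. This produces function algebras in every dimension. In time we use H\"older spaces, for which resolvent estimates imply maximal regularity. The velocity of the interface is then only a distribution at first, and it enters through Young integrals.

Section~\ref{sec-F} introduces the function spaces and Section~\ref{sec-T} the transformed problem. The linear theory is contained in Sections \ref{sec-R} and~\ref{sec-M}. Theorem~\ref{thm-main} is proved in Section~\ref{sec-P}, and Theorem~\ref{thm-stab} in the last section.

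\section{Function Spaces}\label{sec-F}

We fix a smooth membrane $S$ and set $D:=\Omega\setminus S$. By $\partial D$ we mean the disjoint union of $\partial\Omega_+$ and $\partial\Omega_-$. Finite-dimensional target spaces are omitted from the notation, and tangent vectors of $S$ are regarded as elements of $\R^m$. The letter $c$ denotes constants which may change from line to line.

The flow of a vector field which is tangent to $\Gamma$ and transversal to $S$ identifies, after rescaling, a neighborhood of $S$ in $\overline\Omega$ with the \emph{collar} $S\times[-4,4]$. Its points are written $(p,y)$. In the collar, $\Gamma$ is given by $p\in\Sigma$, the phase $\Omega_+$ by $y<0$, and $dx=j(p,y)\,dS\,dy$. We choose $\chi\in C_c^\infty(-2,2)$ with $\chi(0)=1$ and $|\chi'|\le1$, and $\chi_1\in C_c^\infty(-4,4)$ with $\chi_1=1$ on $[-3,3]$. A function $g$ on $S$ is extended to $\Omega$ by $\bar g:=\chi_1(y)g(p)$.

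A smooth vector field on $\overline\Omega$ is \emph{conormal} if it is tangent to $\Gamma$ and to $S$. We fix finitely many conormal fields $Z_i$ which generate all of them over $C^\infty(\overline\Omega)$ and whose $S$-components are independent of $y$ on $S\times[-3,3]$. (Take $\chi_1y\partial_y$, fields $\chi_1Y$ where $Y$ is a field on $S$ tangent to $\Sigma$, and fields vanishing on $S\times[-3,3]$.) A product of $|I|$ of these fields is denoted by $Z^I$.

Let $2<q<5/2$. For $M\in\{D,S,\partial D\}$ we set
\[
\cW^s_k(M):=\{\,g\ ;\ Z^Ig\in W_q^s(M),\ |I|\le k\,\},\qquad \cW^s_\infty:=\bigcap_k\cW^s_k,
\]
where $s\in\{0,1,2\}$, and $s=0$ if $M=\partial D$. We abbreviate $\cW^s:=\cW^s_{2m}$ and write $\|\cdot\|_s$ for its norm. Commutators of vector fields are vector fields, so $g\in\cW_k^{s+1}$ iff $g,\nabla g\in\cW_k^s$. The flow $\Phi^i_\tau$ of $Z_i$ preserves $\Omega_\pm$, $S$, $\Gamma$, and the class of conormal fields. Hence $g\mapsto g\circ\Phi^i_\tau$ is a strongly continuous group on $\cW_k^s$, of norm $1+O(\tau)$, with generator $Z_i$. By reflexivity, $Z_ig\in\cW^s_k$ iff the corresponding difference quotients are bounded in $\cW_k^s$.

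We cover $S$ by finitely many closed coordinate boxes $Q'\times Q''$. Here $Q'$ is an interval with coordinate $x_1$, $Q''\subset\R^{m-2}$ is a cube with coordinates $x''$, and $\Sigma$ can occur only as the face $x_1=0$. Their products with $[-4,0]$ and $[0,4]$, together with finitely many boxes which avoid the support of $\chi_1$ and in which $\Gamma$ can occur only as the face $x_1=0$, cover $\overline\Omega_\pm$. These boxes are again written $Q'\times Q''$, now with a rectangle $Q'$. In every box the derivatives with respect to $x''$ are linear combinations of the $Z_i$ with smooth coefficients. For $M\in\{D,S\}$ let $\cM=\cM(M)$ be the space with the norm
\[
\|g\|_\cM:=\sum_{\text{boxes}}\ \sum_{|I|\le2m}\|Z^Ig\|_{L_q(Q'',C(Q'))}.
\]

\begin{lemma}\label{lem-prod}
{\rm(i)} For functions on $D$,
\[
\|g\|_\cM\le c\|g\|_0^{1-2/q}\|g\|_1^{2/q},\quad
\|\gamma g\|_0\le c\|g\|_0^{1-1/q}\|g\|_1^{1/q},\quad
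\|\gamma g\|_\cM\le c\|g\|_\cM.
\]
For functions on $S$ we have $\|g\|_\cM\le c\|g\|_0^{1-1/q}\|g\|_1^{1/q}$, and $g\mapsto\bar g$ is bounded in the norms of $\cW^0$, $\cW^1$, and $\cM$.

{\rm(ii)} On $D$ and on $S$, the spaces $\cM$ and $\cW^1$ are algebras of functions which are continuous up to the boundary, and $\|fg\|_0\le c\|f\|_0\|g\|_\cM$. If $F$ is smooth, then $g\mapsto F(\cdot,g)$ is bounded on bounded subsets of either algebra.
\end{lemma}

\begin{proof}
(i) Apply the Gagliardo--Nirenberg inequality on $Q'$, or the multiplicative trace inequality, to $Z^Ig$, and then H\"older's inequality on $Q''$. The remaining statements follow from the choice of the boxes.

(ii) We have $W_q^{m-2}(Q'',E)\hookrightarrow C(Q'',E)$ for every Banach space $E$. Hence, if $|I|\le m$,
\begin{equation}\label{low}
\|Z^If\|_{C(Q'',L_q(Q'))}\le c\|f\|_0,\qquad \|Z^Ig\|_{C(Q'\times Q'')}\le c\|g\|_\cM .
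\end{equation}
In each term of the Leibniz formula for $Z^I(fg)$, $|I|\le2m$, one of the two factors carries at most $m$ derivatives. Estimating it by \eqref{low} gives the inequality for $\|fg\|_0$. In the chain rule for $Z^IF(\cdot,g)$, all factors but one carry at most $m$ derivatives and are thus bounded. This proves the assertions on $\cM$. Those on $\cW^1$ follow, since $\nabla F(\cdot,g)=F_x(\cdot,g)+F_g(\cdot,g)\nabla g$.
\end{proof}

Let $0<T\le1$. We write $C^\beta(E)$ for $C^\beta([0,T],E)$, normed by $\|g(0)\|+[g]_\beta$. A left subscript $0$ indicates that the functions vanish at $t=0$. Thus
\begin{equation}\label{gain}
\|g\|_{C^{\beta'}(E)}\le T^{\beta-\beta'}\|g\|_{C^\beta(E)},\qquad g\in{}_0C^\beta(E),\quad 0<\beta'\le\beta\le1.
\end{equation}
Suppose $f\in C^{\beta'}(E_1)$ and $g\in C^\beta(E_2)$ with $\beta+\beta'>1$, and let a continuous multiplication $E_1\times E_2\to E_3$ be given. By L.C.~Young's theorem (\cite{You}, \cite[Chapter~4]{FH}) the Riemann--Stieltjes integral $\int f\,dg:=\int_0^tf\,dg$ exists, and
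\begin{equation}\label{young}
\Bigl[\int f\,dg\Bigr]_\beta\le c\bigl(\|f(0)\|+T^{\beta'}[f]_{\beta'}\bigr)[g]_\beta .
\end{equation}

We set
\[
\alpha:=1/5,\qquad\theta:=1/(2q),\qquad\text{so that}\quad\alpha<\theta<1/4,
\]
and
\begin{align*}
\BA&:=C^\alpha(\cW^1(D))\cap C^{\alpha+1/2}(\cW^0(D)),\qquad \BG:=C^\alpha(\cW^0(D)),\\
\BA_S&:=C^\alpha(\cW^1(S))\cap C^{\alpha+3/4-\theta}(\cW^0(S)),\\
\BB&:=C^\alpha(\cM(S))\cap C^{\alpha+1/2-\theta}(\cW^0(S)),\\
\BH&:=C^\alpha(\cW^2(S))\cap C^{\alpha+3/4-\theta}(\cW^1(S))\cap C^{\alpha+1-\theta}(\cW^0(S)).
\end{align*}
All H\"older exponents lie in $(0,1)$, and all spaces grow if $q$ decreases.

\begin{lemma}\label{lem-time}
There exists $\ve>0$ such that the following is true, with bounds independent of $T$.
\begin{itemize}
\item[\rm(i)] $\BA$, $\BA_S$, and $\BB$ are algebras. In each of them, superposition with a smooth function is a smooth map whose derivatives are bounded on bounded sets, and $\|fg\|\le cT^\ve\|f\|\,\|g\|$ if $f(0)=g(0)=0$.
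\item[\rm(ii)] $\|fg\|_\BG\le c\bigl(\|f(0)\|_1+T^\ve\|f\|_\BA\bigr)\|g\|_\BG$.
\item[\rm(iii)] The maps $\gamma\colon\BA\to\BB$, $\nabla\colon\BH\to\BA_S$, and $(g\mapsto\bar g)\colon\BA_S\to\BA$ are bounded. We have $\BH\hookrightarrow\BA_S\hookrightarrow\BB$, and on functions vanishing at $t=0$ both embeddings have norm at most $cT^\ve$.
\item[\rm(iv)] For $h\in\BH$, $K\in\BG$, and $\ell\in\BB$,
\begin{align*}
\Bigl\|\int K\,d\bar h\Bigr\|_{C^{\alpha+1/2}(\cW^0(D))}&\le cT^\ve\|K\|_\BG\|h\|_\BH,\\
\Bigl\|\int\ell\,dh\Bigr\|_{C^{\alpha+1-\theta}(\cW^0(S))}&\le c\bigl(\|\ell(0)\|_\cM+T^\ve\|\ell\|_\BB\bigr)\|h\|_\BH.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each of the three spaces has the form $C^\alpha(X_1)\cap C^\beta(X_0)$, where $X_1$ is one of the algebras of Lemma~\ref{lem-prod} and $X_0$ is a module over it. Both seminorms satisfy
\[
[fg]\le c\bigl(\sup\nolimits_t\|f\|_{X_1}[g]+\sup\nolimits_t\|g\|_{X_1}[f]\bigr).
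\]
This gives the statements on products. Since $F(g(t))-F(g(s))=F_1(g(t),g(s))(g(t)-g(s))$ with a smooth $F_1$, superposition operators are bounded on bounded sets. Applying this to the smooth coefficients of the remainders in Taylor's formula, we see that they are smooth.

(ii) Lemma~\ref{lem-prod}(i) gives $\BA\hookrightarrow C^{\alpha+1/2-1/q}(\cM)$. Now apply \eqref{gain} to $f-f(0)$.

(iii) This follows in the same way from Lemma~\ref{lem-prod}(i), \eqref{gain}, and $3/4-\theta>1/2$.

(iv) Interpolating between the last two spaces in the definition of $\BH$, we get $\bar h\in C^\beta(\cM)$ with $\beta=\alpha+1-3\theta/2>\alpha+5/8$. As $\alpha+\beta>1$, the first estimate follows from \eqref{young} and \eqref{gain}. The second one is \eqref{young}, because $2\alpha+1-\theta>1$.
\end{proof}

\section{The Problem on a Fixed Domain}\label{sec-T}

For $h\in C^1(S)$ with $|h|<1$ we set $\Theta_h(p,y):=(p,\,y+\chi(y)h(p))$ in the collar and $\Theta_h(x):=x$ elsewhere. This is a diffeomorphism of $\overline\Omega$ which maps $S$ onto the graph $S_h$ of $h$. We look for $S(t)=S_{h(t)}$ and put
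\[
u:=U\circ\Theta_h,\qquad j^h:=j\circ\Theta_h,\qquad d_h:=\det\partial\Theta_h .
\]
In the collar, $d_h=(1+\chi'h)j^h/j$. Furthermore,
\[
\cV_q:=\{\,\vp\in W_q^1(D)\ ;\ \gamma\vp\in\cT\,\}.
\]
The $L_2$ pairings on $D$, $S$, and $\partial D$ are denoted by $(\cdot,\cdot)$, $(\cdot,\cdot)_S$, and $(\cdot,\cdot)_{\partial D}$.

We multiply the first equation of \eqref{P} by $\vp\circ\Theta_h^{-1}$ and integrate by parts. We use $V\,dS(t)=j^h\dot h\,dS$ and the identity
\[
d_h\,\bigl(\partial_te(U)\bigr)\circ\Theta_h=\partial_t\bigl(d_he(u)\bigr)-\dot h\,j^{-1}\partial_y\bigl(\chi j^he(u)\bigr).
\]
The result is the weak form of the first four lines of \eqref{P}: $\gamma u\in\cT$ and
\begin{equation}\label{bulk}
\frac d{dt}(E,\vp)+(\dot{\bar h}K,\vp)+(\dot h\,\ell,\gamma\vp)_S+(A\nabla u,\nabla\vp)=(R,\vp),\qquad\vp\in\cV_{q'},
\end{equation}
where
\begin{gather*}
E:=d_he(u),\quad R:=d_hf(u),\quad K:=-j^{-1}\partial_y\bigl(\chi j^he(u)\bigr),\quad\ell:=j^hl(\gamma u),\\
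A\xi:=d_h\bigl[a(u)\bigl(\xi(\partial\Theta_h)^{-1}\bigr)\bigr](\partial\Theta_h)^{-\top}.
\end{gather*}

Next we consider the surface energy $\mathcal E(h)$ of $S_h$. Its first term equals $\int_Sj^h\sigma(n_0-n_1\nabla h)\,dS$. Here $n_0$ is the Euclidean gradient of $y$, and $n_1$ maps the surface gradient of a function of $p$ to its Euclidean gradient, both at the point $(p,h(p))$. The map $n_1$ is injective and its range does not contain $n_0$. Hence, by (A3), the integrand has a positive definite Hessian with respect to $\nabla h$. Up to a constant, the second term of $\mathcal E(h)$ is the integral over $\Sigma$ of a smooth function of $(p,h)$. The divergence theorem turns it into an integral over $S$ whose integrand is affine in $\nabla h$. Thus
\[
\mathcal E(h)=\int_SG(p,h,\nabla h)\,dS,\qquad G=G(p,h,\xi)\text{ smooth},\quad G_{\xi\xi}>0\text{ on }T_pS.
\]
If $h\in C^2(S)$, the formula for the first variation reads
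\[
\mathcal E'(h)\zeta=\int_SH_\sigma\,j^h\zeta+\int_\Sigma\bigl(\nabla\sigma(n)\cdot\nu-\omega\bigr)j_\Sigma\,\zeta
\]
with a positive function $j_\Sigma$. So, with $\Pi:=j^h\varpi(\gamma u)$, the last two lines of \eqref{P} are equivalent to
\begin{equation}\label{surf}
(G_\xi,\nabla\zeta)_S+(G_h-\Pi,\zeta)_S=0,\qquad\zeta\in W_{q'}^1(S).
\end{equation}

The coefficients have the following structure:
\begin{equation}\label{struct}
\parbox{0.85\textwidth}{$E$ and $R$ are smooth functions of $(x,u,\bar h)$, and so are $K_0$ and $K_1$ in $K=K_0+K_1\nabla u$. The map $A$ is a smooth function of $(x,u,\bar h,\overline{\nabla h})$, and $\ell$, $\Pi$ are smooth functions of $(p,\gamma u,h)$. Outside $S\times[-2,2]$ nothing depends on $h$, and $K=0$.}
\end{equation}
Moreover, $E_u$ is symmetric and positive definite, $A$ is positive, and $\ell=\vartheta\Pi_u$, where $\Pi_u$ is the gradient in $\cT$.

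A pair $(u,h)\in\cW^1_\infty(D)\times\cW^2_\infty(S)$ is a \emph{$q$-state} if
\begin{itemize}
\item[(S1)] $u^\pm(\overline\Omega_\pm)\subset O_\pm$, $\gamma u\in\cT$, $|h|<1$, and $\ell$ vanishes nowhere;
\item[(S2)] equation \eqref{surf} holds;
\item[(S3)] there are $z^0\in\cW^0_\infty(D)$ and $z^1\in\cW_\infty^0(\partial D)$, the latter with values in $\cT$ on $S$, such that $(A\nabla u,\nabla\vp)=(z^0,\vp)+(z^1,\vp)_{\partial D}$ for $\vp\in\cV_{q'}$.
\end{itemize}
A \emph{state} is a $q$-state for some $q\in(2,5/2)$. We identify it with the element $\sd=(u,h,z^0,z^1)$ of
\[
\BD:=\bigl(\cW^1(D)\cap\cV_q\bigr)\times\cW^2(S)\times\cW^0(D)\times\cW^0(\partial D).
\]

\begin{lemma}\label{lem-C2}
If $(u,h)$ is a $q$-state, then $Z^Ih\in C^{3-2/q}(S)$ for every $I$.
\end{lemma}

\begin{proof}
Elements of $\cW^1_\infty$ and all their conormal derivatives belong to $C^{1-2/q}$, by Morrey's inequality on $Q'$. In a box on $S$ this applies to $\gamma u$, $h$, $\nabla h$, and all second derivatives of $h$ except $\partial_1^2h$. Since $G_{\xi\xi}>0$, equation \eqref{surf} expresses $\partial_1^2h$ as a smooth function of these quantities.
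\end{proof}

By a \emph{solution} on $[0,T]$ we mean a pair $(u,h)$ which belongs to $\BA\times\BH$ for some $q$, takes its values in $O_\pm$ and $(-1,1)$, and satisfies $\gamma u\in\cT$, equation \eqref{surf} for every $t$, and the integral of \eqref{bulk} over every interval $(0,t)$. The terms containing $\dot h$ are understood as in Lemma~\ref{lem-time}(iv). A solution is \emph{regular} if $(u,h)(t)$ is a $q$-state for $0\le t<T$ and $(u,h)\in C^\infty\bigl((0,T),\cW_k^1\times\cW_k^2\bigr)$ for every $k$.

\begin{theorem}\label{thm-loc}
Let $\sd_0$ be a state and let $q>2$ be sufficiently close to $2$. There exist $T>0$ and a neighborhood of $\sd_0$ in $\BD$ such that each $q$-state in this neighborhood is the initial value of a regular solution on $[0,T]$. This solution depends Lipschitz continuously on the state, in the norms of $\BD$ and $\BA\times\BH$. Any solution with the same initial value coincides with it as long as both are defined.
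\end{theorem}

The proof is given in Section~\ref{sec-P}.

\section{Resolvent Estimates}\label{sec-R}

In this section and the next, $\kappa:=E_u$, $b:=G_{\xi\xi}$, $A$, $\ell$, $\vartheta$, and $\Pi_u=\ell/\vartheta$ are evaluated at a fixed state $\sd_0$. All their conormal derivatives are bounded and continuous. By Lemma~\ref{lem-C2}, those of $b$ belong to $C^1(S)$. The spaces are complexified, and pairings are antilinear in the second argument.

For $\lambda\in\mathbb C$ we define $\cP(\lambda)(v,\eta):=(\phi,g)$ by
\begin{equation}\label{res}
\begin{aligned}
\phi(\vp)&:=\lambda(\kappa v,\vp)+\lambda(\eta\ell,\gamma\vp)_S+(A\nabla v,\nabla\vp),\\
g(\zeta)&:=(b\nabla\eta,\nabla\zeta)_S+(\eta-\Pi_u\cdot\gamma v,\zeta)_S.
\end{aligned}
\end{equation}
For the moment we admit every $q\in(1,\infty)$, still with $\theta=1/(2q)$. Let $r:=1+|\lambda|$. We equip $\cV_q$ and $W_q^1(S)$ with the norms
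\[
\|v\|_{q,r}:=r^{1/2}\|v\|_{L_q}+\|\nabla v\|_{L_q},\qquad
|\eta|_{q,r}:=r^{1/4}\|\eta\|_{L_q}+\|\nabla\eta\|_{L_q}.
\]
The norms dual to $\|\cdot\|_{q',r}$ and $|\cdot|_{q',r}$ are marked by an asterisk. Let $X_q:=\cV_q\times W_q^1(S)$, and let $Y_q$ be the antidual of $\cV_{q'}\times W_{q'}^1(S)$, with
\[
\|(v,\eta)\|_{X_q}:=\|v\|_{q,r}+r^{3/4-\theta}|\eta|_{q,r},\qquad
\|(\phi,g)\|_{Y_q}:=\|\phi\|^*+r^{3/4-\theta}|g|^*.
\]
The multiplicative trace inequality gives
\begin{equation}\label{trace}
\|v\|_{L_q(\partial D)}\le cr^{\theta-1/2}\|v\|_{q,r},\qquad
\|\vp\|_{L_{q'}(\partial D)}\le cr^{-\theta}\|\vp\|_{q',r}.
\end{equation}
Hence $\cP(\lambda)\colon X_q\to Y_q$ is bounded, uniformly in $\lambda$, for each $q$. The powers of $r$ are chosen so that this is true for both coupling terms.

\begin{proposition}\label{pro-res}
There exist $q_0>2$, $\ve_0>0$, and $r_0\ge1$ such that $\cP(\lambda)\colon X_q\to Y_q$ is an isomorphism for $2\le q\le q_0$ and
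\[
\lambda\in\Lambda:=\{\,|\lambda|\ge r_0,\ |\arg\lambda|\le\pi/2+\ve_0\,\}.
\]
The norm of the inverse is bounded independently of $\lambda$.
\end{proposition}

\begin{proof}
(1) Let $q=2$ and $|\lambda|\ge1$. First we study the operator $\cP_0(\lambda)$ obtained by replacing $b$ by $\vartheta b$ and $\Pi_u$ by $\ell$. Let $\cP_0(\lambda)(v,\eta)=(\phi,g)$, and denote the norms of these pairs in $X_2$ and $Y_2$ by $\mathsf x$ and $\mathsf y$. The coupling terms cancel in
\[
\phi(v)+\lambda\overline{g(\eta)}
=\lambda\bigl[(\kappa v,v)+(\vartheta b\nabla\eta,\nabla\eta)_S+(\eta,\eta)_S\bigr]+(A\nabla v,\nabla v).
\]
The bracket is nonnegative. The last term lies in a sector of half-angle less than $\pi/2$, and its real part is at least $\|\nabla v\|_{L_2}^2/c$. So, if $\ve_0$ is small and $|\arg\lambda|\le\pi/2+\ve_0$,
\begin{equation}\label{en1}
\|v\|_{2,r}^2+r\|\nabla\eta\|_{L_2}^2\le c\,\mathsf x\mathsf y.
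\end{equation}

Since $\ell\colon S\to\cT$ is continuous and vanishes nowhere, there is a smooth $\ell^\sharp\colon S\to\cT$ with $\ell\cdot\ell^\sharp\ge1$. Let $\vp^\pm$ be the two components of $\eta(p)\ell^\sharp(p)\chi(r^{1/2}y)$. Then $\vp\in\cV_2$ and $\|\vp\|_{2,r}\le c|\eta|_{2,r}$. Inserting this function in the first line of \eqref{res}, we find
\begin{equation}\label{en2}
r^{3/2}\|\eta\|_{L_2}^2\le c\bigl(\mathsf y+\|v\|_{2,r}\bigr)r^{1/2}|\eta|_{2,r}\le c\bigl(\mathsf y+\|v\|_{2,r}\bigr)\mathsf x.
\end{equation}
By \eqref{en1} and \eqref{en2}, $\mathsf x^2\le c(\mathsf x\mathsf y+\mathsf x^{3/2}\mathsf y^{1/2})$. Thus $\mathsf x\le c\,\mathsf y$.

To prove surjectivity we solve the second equation for $\eta$ and insert the result in the first. By the above identity, the resulting sesquilinear form on $\cV_2$ has modulus at least $\|v\|_{2,r}^2/c$ on the diagonal. Hence the Lax--Milgram lemma applies.

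(2) Let $\tilde\vartheta$ be a smooth positive function on $S$. If we replace $\zeta$ by $\tilde\vartheta\zeta$ in \eqref{res}, we get an operator which differs from $\cP_0(\lambda)$ by at most
\[
c\|\tilde\vartheta-\vartheta\|_\infty+c(\tilde\vartheta)r^{-1/4}
\]
in $\cL(X_2,Y_2)$. We choose first $\tilde\vartheta$ close to $\vartheta$ and then $r_0$ large. Multiplication by $\tilde\vartheta$ is an automorphism of $W_2^1(S)$, uniformly in $r$. So the assertion holds for $q=2$.

(3) We claim that $X_q$ and $Y_q$, $4/3\le q\le4$, are complex interpolation scales, with constants independent of $r$. Localize $v\in\cV_q$ by a partition of unity. Near $S$ consider $\bigl(v^+(p,-y),v^-(p,y)\bigr)$ for $y>0$. Extend its component in $\cT$ evenly, and its component in $\cT^\perp$, which vanishes at $y=0$, oddly in $y$. Extend evenly across $\Gamma$. A left inverse of this map is obtained by taking the corresponding even and odd parts, restricting, and cutting off. Thus $\cV_q$ is a retract of finitely many copies of $W_q^1(\R^m)$, by maps which do not depend on $q$ or $r$ and are also bounded in $L_q$.

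By Mikhlin's theorem and scaling, $(r-\Delta)^{1/2}$ is an isomorphism from $\bigl(W_q^1(\R^m),\|\cdot\|_{q,r}\bigr)$ onto $L_q(\R^m)$, uniformly in $r$. The same argument applies to $W_q^1(S)$, with $r^{1/2}$ in place of $r$, and by transposition to the dual spaces. Since the exponent $3/4-\theta$ is affine in $1/q$, the claim follows.

(4) Suppose an operator is bounded between the endpoints of two complex interpolation scales and invertible at an interior parameter. By \v{S}ne\u{\i}berg's theorem it is invertible for all neighboring parameters. The neighborhood and the bound for the inverse depend only on that parameter and on the three norms involved (\cite{Sne}, \cite[Theorem~A.1]{ABES}). By (2) and (3), these quantities are controlled uniformly for $\lambda\in\Lambda$.
\end{proof}

From now on $2<q\le q_0$, $q<5/2$, and $\sd_0$ is a $q$-state. We consider right-hand sides of the form
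\[
\phi(\vp)=(\phi_0,\vp)+(\phi_1,\vp)_{\partial D}+(\phi_2,\nabla\vp),\qquad
g(\zeta)=(g_0,\zeta)_S+(g_1,\nabla\zeta)_S.
\]

\begin{proposition}\label{pro-con}
Let $\lambda\in\Lambda$, let $\phi_i,g_i\in\cW^0$, and set $(v,\eta):=\cP(\lambda)^{-1}(\phi,g)$. Then
\begin{equation}\label{est}
\begin{aligned}
&r^{1/2}\|v\|_0+\|v\|_1+r^{1-\theta}\|\eta\|_0+r^{3/4-\theta}\|\eta\|_1\\
&\quad\le c\bigl(r^{-1/2}\|\phi_0\|_0+r^{-\theta}\|\phi_1\|_0+\|\phi_2\|_0+r^{1/2-\theta}\|g_0\|_0+r^{3/4-\theta}\|g_1\|_0\bigr).
\end{aligned}
\end{equation}
If $v\in\cW^1$, $g_0\in\cW^0$, $g_1\in\cW^1$, and $\eta\in W_q^1(S)$ satisfies the second line of \eqref{res}, then
\begin{equation}\label{ell}
\|\eta\|_2\le c\bigl(\|v\|_1+\|g_0\|_0+\|g_1\|_1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We prove both estimates with $\cW_k^s$ in place of $\cW^s$, by induction on $k$. For $k=0$, \eqref{est} follows from Proposition~\ref{pro-res} and \eqref{trace}. Estimate \eqref{ell} is then the $W_q^2$ estimate for a coercive Neumann problem with $C^1$ coefficients, interior datum in $L_q(S)$, and boundary datum in $W_q^{1-1/q}(\Sigma)$; see \cite[Section~2.4]{Gri}.

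Suppose the claim holds for $k$ and the data belong to the spaces with index $k+1$. Let $\Phi_\tau$ be the flow of one of the $Z_i$, and set $(v_\tau,\eta_\tau):=(v,\eta)\circ\Phi_\tau$. Composition with $\Phi_\tau$ preserves $\cV_q$ and $\cV_{q'}$. Substituting $\Phi_\tau$ in all integrals, we see that $(v_\tau,\eta_\tau)$ solves a problem of the form \eqref{res}. Its coefficients and data are the original ones, composed with $\Phi_\tau$ and multiplied by smooth factors which are the identity for $\tau=0$.

Let $\Delta_\tau$ denote the difference quotient between $\tau$ and $0$, and let $J$ be the Jacobian of $\Phi_\tau$ on $S$. Then $(\Delta_\tau v,\Delta_\tau\eta)$ solves the original problem with the data
\begin{gather*}
\Delta_\tau\phi_0-\lambda(\Delta_\tau\kappa)v_\tau,\qquad
\Delta_\tau\phi_1-\lambda\eta_\tau\Delta_\tau\ell,\qquad
\Delta_\tau\phi_2-(\Delta_\tau A)\nabla v_\tau,\\
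\Delta_\tau g_0-(\Delta_\tau J)\eta_\tau+(\Delta_\tau\Pi_u)\cdot\gamma v_\tau,\qquad
\Delta_\tau g_1-(\Delta_\tau b)\nabla\eta_\tau .
\end{gather*}
All conormal derivatives of the difference quotients of the coefficients are bounded uniformly in $\tau$, those of $\Delta_\tau b$ even in $C^1(S)$. Insert the terms containing $v_\tau$ and $\eta_\tau$ in the right side of \eqref{est}, with index $k$. By \eqref{trace}, the result is at most $c$ times the left side for $(v,\eta)$. Hence the induction hypothesis bounds the difference quotients, and \eqref{est} follows for $k+1$. The same argument gives \eqref{ell}.
\end{proof}

\section{Maximal Regularity}\label{sec-M}

We set $\BE:=\{\,(v,\eta)\in{}_0\BA\times{}_0\BH\ ;\ \gamma v\in\cT\,\}$. An element $(F_0,F_1,F_2,g_0,g_1)$ of
\[
{}_0C^{\alpha+1/2}(\cW^0(D))\times{}_0C^{\alpha+1-\theta}(\cW^0(\partial D))\times{}_0\BG\times{}_0\BB\times{}_0\BA_S
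\]
defines for each $t$ the functionals
\begin{equation}\label{funct}
\vp\mapsto(F_0,\vp)+(F_1,\vp)_{\partial D}+\int_0^t(F_2,\nabla\vp)\,ds,\qquad
\zeta\mapsto(g_0,\zeta)_S+(g_1,\nabla\zeta)_S
\end{equation}
on $\cV_{q'}$ and $W_{q'}^1(S)$. Let $\BF$ be the quotient of this product by the closed subspace on which these functionals vanish for all $t$. Equivalence classes are written in square brackets. A $\cT$-valued function on $S$ is regarded as a function on $\partial D$ which vanishes on $\Gamma$. The linearized problem, with its first equation integrated in time, is represented by
\[
\cL(v,\eta):=\bigl[\kappa v,\ \eta\ell,\ A\nabla v,\ \eta-\Pi_u\cdot\gamma v,\ b\nabla\eta\bigr].
\]

\begin{theorem}\label{thm-MR}
$\cL$ is an isomorphism from $\BE$ onto $\BF$, and $\|\cL^{-1}\|$ is bounded independently of $T\le1$.
\end{theorem}

\begin{proof}
(1) Continuity follows from Lemma~\ref{lem-time}. For surjectivity we use the following case of \cite[Theorem~6.2]{Ama97}. Let $E_0$, $E_1$ be Banach spaces and $\beta_0,\beta_1\in(0,1)$. If a smooth $\cL(E_0,E_1)$-valued function satisfies
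\[
\|\mathsf M^{(i)}(\tau)\|\le c_i(1+|\tau|)^{\beta_0-\beta_1-i},\qquad\tau\in\R,\quad i\ge0,
\]
then it is a Fourier multiplier from $BUC^{\beta_0}(\R,E_0)$ into $BUC^{\beta_1}(\R,E_1)$.

(2) Extend the data by zero for $t<0$ and constantly for $t>T$. This does not increase their seminorms. The Laplace transform of the equation $\cL(v,\eta)=[F_0,F_1,F_2,g_0,g_1]$ is \eqref{res} for $(\hat v,\hat\eta)$, with the data $(\lambda\hat F_0,\lambda\hat F_1,\hat F_2,\hat g_0,\hat g_1)$. We regard $F_0,F_1,F_2,g_0,g_1$ as $\cW^0$-valued functions. Their H\"older exponents exceed $\alpha$ by
\[
1/2,\quad 1-\theta,\quad 0,\quad 1/2-\theta,\quad 3/4-\theta .
\]
The desired exponents of $v$ in $\cW^0$ and $\cW^1$, and of $\eta$ in $\cW^0$ and $\cW^1$, exceed $\alpha$ by
\[
1/2,\quad0,\quad1-\theta,\quad3/4-\theta .
\]
These are precisely the powers of $r$ in \eqref{est}, once the factor $\lambda$ in the first two data is taken into account. So the part $\mathsf M(\lambda)$ of the solution operator which leads from a datum of exponent $\beta_0$ to a component of desired exponent $\beta_1$ satisfies $\|\mathsf M(\lambda)\|\le cr^{\beta_0-\beta_1}$ on $\Lambda$.

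The function $\mathsf M$ is holomorphic in the interior of $\Lambda$, being locally bounded and holomorphic with respect to the weaker norm of $X_q$. Cauchy's estimates give the hypothesis in (1) on the line $\operatorname{Re}\lambda=2r_0$. We apply the multiplier theorem to the data multiplied by $\ee^{-2r_0t}$. This yields a solution with the four desired H\"older properties. It vanishes for $t\le0$ by the Paley--Wiener theorem. Finally, \eqref{ell}, applied to differences in time, gives $\eta\in{}_0C^\alpha(\cW^2)$. No constant depends on $T$.

(3) Let $w\in\BE$ and $\cL w=0$. Extend $w$ constantly for $t>T$. The functionals \eqref{funct} belonging to $\cL w$ vanish on $[0,T]$ and grow at most linearly. By Proposition~\ref{pro-res}, $\hat w(\lambda)$ is therefore bounded by a power of $|\lambda|$ times $\ee^{-T\operatorname{Re}\lambda}$ for $\operatorname{Re}\lambda\ge2r_0$. Hence $w=0$ on $[0,T]$.
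\end{proof}

\section{Proof of Theorems \ref{thm-loc} and \ref{thm-main}}\label{sec-P}

\begin{proof}[Proof of Theorem~\ref{thm-loc}]
(1) Let $(u_0,h_0)$ be the first two components of $\sd_0$. We modify the coefficients outside a compact neighborhood of the range of $(u_0,h_0)$, so that they are defined for all arguments and still satisfy \eqref{struct}. An element of $\BE$ of norm at most $\rho$ is uniformly bounded by $c\rho T^\alpha$. So the modification has no effect, and (S1) persists, if the initial values are close to $(u_0,h_0)$ and $T$ is small in dependence on~$\rho$.

Given $\sd=(u_1,h_1,z^0,z^1)\in\BD$ and $w=(v,\eta)\in\BE$, we set $(u,h):=(u_1+v,h_1+\eta)$. We write $\la X\ra:=X-X|_{t=0}$ and define
\begin{multline*}
\cN(\sd,w):=\Bigl[\la E\ra+\int K\,d\bar h+\int(z^0-R)\,ds,\ \int\ell\,dh+tz^1,\\
\la A\nabla u\ra,\ \la G_h-\Pi\ra,\ \la G_\xi\ra\Bigr].
\end{multline*}
If $\sd$ is a $q$-state, then (S2) and (S3) show that $(u,h)$ is a solution iff $\cN(\sd,w)=0$. By \eqref{struct} and Lemma~\ref{lem-time}, $\cN\colon\BD\times\BE\to\BF$ is smooth, and its derivatives are bounded on bounded sets, uniformly in $T$. Since $\alpha<\theta$, we get from \eqref{gain}, after decreasing $\ve$,
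\begin{equation}\label{N0}
\|\cN(\sd,0)\|\le cT^\ve\qquad\text{for }\|\sd-\sd_0\|\le1 .
\end{equation}

(2) We claim that, for $\|w\|\le\rho$ and $\|u_1-u_0\|_1+\|h_1-h_0\|_2\le\delta\le1$,
\begin{equation}\label{N1}
\|\partial_w\cN(\sd,w)-\cL\|\le c(\rho)(T^\ve+\delta).
\end{equation}
The left side does not involve $z^0$ and $z^1$. By the bounds on the second derivatives it suffices to consider $\sd=\sd_0$. Let $\tilde w=(\tilde v,\tilde\eta)\in\BE$, and denote the derivative in this direction by a prime. The five entries of $(\partial_w\cN-\cL)\tilde w$ are
\begin{align*}
&\la E_u\ra\tilde v+E_h\bar{\tilde\eta}+\int\bigl(K'\,d\bar\eta+K\,d\bar{\tilde\eta}-R'\,ds\bigr),\\
&\int\bigl(\la\ell\ra\,d\tilde\eta+\ell'\,d\eta\bigr),\\
&\la A\ra\nabla\tilde v+A'\nabla u,\\
&(G_{hh}-\Pi_h-1)\tilde\eta+G_{h\xi}\cdot\nabla\tilde\eta-\la\Pi_u\ra\cdot\gamma\tilde v,\\
&\la G_{\xi\xi}\ra\nabla\tilde\eta+G_{h\xi}\tilde\eta .
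\end{align*}
We apply Lemma~\ref{lem-time}. Part (i) covers the terms with $\la E_u\ra$, $\la\Pi_u\ra$, and $\la G_{\xi\xi}\ra$. Part (ii) covers the third line, since $\la A\ra$ and $A'$ lie in ${}_0\BA$. The Young integrals are covered by (iv), since $\la\ell\ra$ and $\ell'$ vanish at $t=0$, and the integral of $R'$ by \eqref{gain}. The remaining terms are covered by (iii). In each case the bound is $c(\rho)T^\ve\|\tilde w\|$. This proves \eqref{N1}.

By Theorem~\ref{thm-MR} and \eqref{N1} we can fix $\delta$ and $T$ such that $w\mapsto w-\cL^{-1}\cN(\sd,w)$ has derivative of norm at most $1/2$ on the ball of radius $3$ in $\BE$. The same is then true on every shorter interval. By \eqref{N0} we can assume that this map leaves the unit ball invariant if $\|\sd-\sd_0\|\le\delta/2$. The contraction principle gives a zero $w$ of $\cN(\sd,\cdot)$ with $\|w\|\le1$, which depends Lipschitz continuously on $\sd$.

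(3) Let $\sd$ be any $q$-state with $\|u_1-u_0\|_1+\|h_1-h_0\|_2\le\delta$, and let $w$ be a zero of $\cN(\sd,\cdot)$ with $\|w\|\le1$. We show that the corresponding solution is regular.

Fix indices $i_1,\dots,i_k$ and set $\Phi_\tau:=\Phi^{i_1}_{\tau_1}\circ\dots\circ\Phi^{i_k}_{\tau_k}$ for small $\tau\in\R^k$. Let $\mu$ be close to $1$. We substitute $(\mu t,\Phi_\tau(x))$ for $(t,x)$ in the equations. By the choice of the $Z_i$, we have $\bar g\circ\Phi_\tau=\overline{g\circ\Phi_\tau}$ wherever the coefficients depend on $h$. Hence the substituted problem has the form $\cN_{\tau,\mu}(w)=0$, where $\cN_{\tau,\mu}$ is built like $\cN(\sd,\cdot)$ from coefficient functions of the type \eqref{struct} which depend smoothly on $(\tau,\mu)$. Its data are those of $\sd$, composed with $\Phi_\tau$ and multiplied by smooth factors. They depend smoothly on $(\tau,\mu)$ in $\BD$, because $\sd$ has conormal derivatives of all orders. We treat $\tau$ and $\mu$ as additional arguments in Lemma~\ref{lem-time}(i). It follows that $(\tau,\mu,w)\mapsto\cN_{\tau,\mu}(w)$ is smooth.

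Since $\partial_w\cN(\sd,w)$ is invertible, the implicit function theorem gives a smooth family of zeros $w_{\tau,\mu}\in\BE$ with $w_{0,1}=w$. Undoing the substitution turns $w_{\tau,\mu}$ into a zero of the original problem on $[0,\min(1,\mu)T]$. Its norm is less than $3$ if $(\tau,\mu)$ is close to $(0,1)$. By step~(2) it equals $w$. Thus
\[
w_{\tau,\mu}(t)=w(\mu t)\circ\Phi_\tau,\qquad 0\le t\le\min(1,1/\mu)\,T.
\]
Differentiating with respect to $\tau_1,\dots,\tau_k$ and $\mu$, we see that all conormal derivatives of $w$ are smooth functions from $(0,T)$ into $\cW^1\times\cW^2$. Now \eqref{bulk} holds for each $t\in(0,T)$. It gives (S3) with $z^0=R-\partial_tE-\dot{\bar h}K$ and $z^1=-\dot h\,\ell$. So the solution is regular.

(4) Consider a second solution with the same initial value. Suppose the two solutions agree on $[0,t_1]$ and both are defined beyond $t_1$. By (3), their common value at $t_1$ is a state. We take it as $\sd_0$ and choose $q$ so small that the preceding results apply to it and both solutions lie in $\BA\times\BH$. On all short intervals starting at $t_1$ their increments lie in a ball of $\BE$ of some fixed radius $\rho$. By \eqref{N1} with this $\rho$ and $\delta=0$, they agree beyond $t_1$. This proves uniqueness.
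\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We take the initial membrane as the reference membrane $S$. Then $(U_0,0)$ is a state, (S3) following by integration by parts. Let $(u,h)$ be the regular solution and $U:=u\circ\Theta_h^{-1}$.

By Lemma~\ref{lem-C2}, $S(t)$ is of class $C^{3-2/q}$, and the last two lines of \eqref{P} hold pointwise. The conormal fields span the tangent spaces of $\Sigma$, of $S\setminus\Sigma$, and of $\Omega_\pm$. This gives (i) and the smoothness of $U$ inside the phases. The continuity of $U^\pm$ and $\nabla U^\pm(t)\in L_q$ follow from $u\in\BA$.

Let $t>0$. Near a point of $S\setminus\Sigma$, the map $\Theta_h$ is smooth, and all derivatives of $u$ in time and along $S$ belong to $W_q^1$. Near a point of $\Gamma\setminus\Sigma(t)$ the same is true for the derivatives of $U$ in time and along $\Gamma$, since the chain rule expresses them through conormal and time derivatives of $u$ and $h$. In either case we flatten the boundary. Let $\mathcal X^s$ be the space of functions all of whose tangential and time derivatives are locally in $W_q^s$. For $s\ge1$ it is an algebra which is stable under superposition. If the solution belongs to $\mathcal X^s$, the differential equation shows that the normal derivative of the normal flux lies in $\mathcal X^{s-1}$. So this flux lies in $\mathcal X^s$. By (A1) we can solve for the normal derivative of the solution, which therefore belongs to $\mathcal X^{s+1}$. This proves (ii). The first four lines of \eqref{P} now follow from \eqref{bulk}.
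\end{proof}

\begin{remarks}
(a) Since a regular solution consists of states, Theorem~\ref{thm-loc} can be applied repeatedly. This gives a maximal regular solution. As is usual for the Hanzawa transformation, uniqueness and maximality refer to a fixed collar.

(b) The contact angle has entered only through the transversality of $S$ and $\Gamma$. The exponent $q$ depends on it, and the angles $0$ and $\pi$ are not covered.
\end{remarks}

\section{Stability}

We assume \eqref{thermo}. Let $(u_*,S)$ be an equilibrium, take $S$ as the reference membrane, and set $\sd_*:=(u_*,0,0,0)$. Let $\kappa$, $A$, and $\ell=\Pi_u$ be evaluated at $\sd_*$. They are smooth. Let $B$ be the second derivative at $h=0$ of
\[
h\mapsto\mathcal E(h)-\sum_\pm\int_{\Theta_h(\Omega_\pm)}\psi_\pm(u_*).
\]
The linearization of \eqref{surf} is then $B(\eta,\zeta)=(\ell\cdot\gamma v,\zeta)_S$. For $w=(v,\eta)\in L_2(D)\times W_2^1(S)$ we set
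\[
\mathcal Q(w):=(\kappa v,v)+B(\eta,\eta),\qquad
\mathsf m(w,\vp):=(\kappa v,\vp)+(\eta\ell,\gamma\vp)_S.
\]
The form $\mathcal Q$ is the Hessian of $\mathcal F-(E,u_*)$, and $\mathsf m(\cdot,\vp)$, $\vp\in\cK$, is the derivative of the conserved quantity $(E,\vp)$. So the hypothesis of Theorem~\ref{thm-stab} is
\begin{equation}\label{pos}
\mathcal Q(w)>0\quad\text{if }w\ne0\text{ and }\mathsf m(w,\vp)=0\text{ for all }\vp\in\cK .
\end{equation}

\begin{theorem}\label{thm-glob}
Assume \eqref{thermo} and \eqref{pos}, and let $q>2$ be sufficiently close to $2$. There exists $\delta>0$ such that each $q$-state $\sd$ sufficiently close to $\sd_*$ in $\BD$ is the initial value of a regular solution on $\R_+$. Moreover, there is an equilibrium $(u_\infty,h_\infty)$ with
\[
\|u_\infty-u_*\|_1+\|h_\infty\|_2+\sup_{t\ge0}\ee^{\delta t}\bigl(\|u(t)-u_\infty\|_1+\|h(t)-h_\infty\|_2\bigr)\le c\|\sd-\sd_*\|_\BD .
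\]
\end{theorem}

\begin{proof}
(1) Let $P$ be the orthogonal projection of $L_2(D)$ onto $\cK$. Integration in $y$ and \eqref{thermo} show that the two terms of \eqref{bulk} containing $\dot h$ cancel if $\vp\in\cK$. Hence $PE$ is constant along solutions. We add $(P(E-E|_{t=0}),\vp)$ to the left side of \eqref{bulk}. For a solution of this modified problem, $Y:=P(E-E|_{t=0})$ satisfies $\dot Y+Y=0$ and $Y(0)=0$. So the two problems have the same solutions.

At the equilibrium we have $\nabla u_*=0$ and $E_h=-K$. Thus the Laplace transform of the linearized modified problem is given by the operator $\cP_*(\lambda)$ which maps $w=(v,\eta)$ to
\[
\vp\mapsto\lambda\mathsf m(w,\vp)+(A\nabla v,\nabla\vp)+\mathsf m(w,P\vp),\qquad
\zeta\mapsto B(\eta,\zeta)-(\ell\cdot\gamma v,\zeta)_S.
\]

(2) The principal coefficient of $B$ is $b$. Hence $\cP_*(\lambda)-\cP(\lambda)$ has norm $O(r^{-1/4})$ in $\cL(X_q,Y_q)$. So Proposition~\ref{pro-res} holds for $\cP_*$, with a larger $r_0$. Since $w\mapsto\mathsf m(w,\cdot)$ is compact, $\cP_*(\lambda)$ is a Fredholm operator of index zero for every $\lambda$.

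Suppose $\operatorname{Re}\lambda\ge0$ and $\cP_*(\lambda)w=0$. Testing with $\vp\in\cK$ gives $(\lambda+1)\mathsf m(w,\vp)=0$. Thus $w$ satisfies the constraints in \eqref{pos}. The second equation gives $\mathsf m(w,v)=\mathcal Q(w)$, and the first one yields
\[
\lambda\mathcal Q(w)+(A\nabla v,\nabla v)=0.
\]
Taking real parts we get $\nabla v=0$. So $v$ lies in the complexification of $\cK$, whence $\mathcal Q(w)=\mathsf m(w,v)=0$ and $w=0$.

Consequently, there is $\delta\in(0,1/2)$ such that $\cP_*(\lambda)^{-1}$ exists and is uniformly bounded on a sector with vertex $-2\delta$ and half-angle greater than $\pi/2$. The proof of Proposition~\ref{pro-con} applies on this sector, since the additional terms are of lower order and have smooth coefficients or kernels. It gives \eqref{est}, and \eqref{ell} with the additional term $c\|\eta\|_1$ on the right side.

(3) Let $\sd=(u_1,h_1,z^0,z^1)$ be close to $\sd_*$ and set $E_1:=E(u_1,h_1)$. Consider the stationary problem which consists of \eqref{surf} and
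\[
(A\nabla u,\nabla\vp)+(P(E-E_1),\vp)=0,\qquad\vp\in\cV_{q'}.
\]
Its linearization at the equilibrium is $\cP_*(0)$. By (2), this is an isomorphism from $(\cW^1\cap\cV_q)\times\cW^2$ onto the space of functionals with $\phi_i,g_0\in\cW^0$ and $g_1\in\cW^1$, equipped with the quotient norm. The implicit function theorem gives a solution $(u_\infty,h_\infty)$ which depends smoothly on $\sd$. Testing with $\vp\in\cK$ and then with $u_\infty$, we find $PE_\infty=PE_1$ and $\nabla u_\infty=0$. By elliptic regularity $h_\infty$ is smooth. Thus we have obtained an equilibrium.

(4) We define $\BE_\delta$ and $\BF_\delta$ like $\BE$ and $\BF$, with two changes. Each $C^\beta(E)$ is replaced by the space of all $g$ with $\ee^{\delta t}g\in BUC^\beta(\R_+,E)$, and the factor $\ee^{s-t}$ is inserted in the time integral in \eqref{funct}. For $w\in\BE_\delta$ we set
\[
(u,h):=(u_\infty,h_\infty)+\ee^{-t}(u_1-u_\infty,\,h_1-h_\infty)+w .
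\]
Now we write $\la X\ra:=X-X_\infty-\ee^{-t}(X|_{t=0}-X_\infty)$, where $X_\infty$ is the value at $(u_\infty,h_\infty)$. We multiply the modified equation at time $s$ by $\ee^{s-t}$ and integrate over $(0,t)$. If $\sd$ is a $q$-state, the problem becomes $\cN_*(\sd,w)=0$, where
\begin{multline*}
\cN_*(\sd,w):=\Bigl[\la E\ra+\int_0^t\ee^{s-t}\bigl(K\,d\bar h+(P-1)(E-E_\infty)\,ds\bigr)+t\ee^{-t}z^0,\\
\int_0^t\ee^{s-t}\ell\,dh+t\ee^{-t}z^1,\ \la A\nabla u\ra,\ \la G_h-\Pi\ra,\ \la G_\xi\ra\Bigr].
\end{multline*}

This map is smooth from a neighborhood of $(\sd_*,0)$ in $\BD\times\BE_\delta$ into $\BF_\delta$. Indeed, by Taylor's formula each difference $X-X_\infty$ is a sum of products of two factors. One factor depends smoothly on $(\sd,w)$ in the unweighted spaces over $\R_+$. The other is $u-u_\infty$ or $h-h_\infty$, or a gradient, trace, or extension of these, and lies in the weighted spaces. The integrals are estimated by Lemma~\ref{lem-time}(iv) on intervals of length one. These estimates can be summed with the weight, since $\delta<1$.

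We have $\cN_*(\sd_*,0)=0$. The Laplace transform of the equation $\partial_w\cN_*(\sd_*,0)w=[F_0,F_1,F_2,g_0,g_1]$ is the equation for $\cP_*(\lambda)\hat w$ with the data
\[
\bigl((\lambda+1)\hat F_0,\ (\lambda+1)\hat F_1,\ \hat F_2,\ \hat g_0,\ \hat g_1\bigr).
\]
By (2), we can carry out the proof of Theorem~\ref{thm-MR} on the line $\operatorname{Re}\lambda=-\delta$. Injectivity is immediate from the Laplace transform. Hence $\partial_w\cN_*(\sd_*,0)$ is an isomorphism. The implicit function theorem gives a zero $w$ with $\|w\|\le c\|\sd-\sd_*\|_\BD$. This is a global solution which satisfies the asserted estimate.

(5) Let $T$ be the time fixed in step (2) of the proof of Theorem~\ref{thm-loc} for the state $\sd_*$. If $\sd$ is close enough to $\sd_*$, the solution stays near $(u_*,0)$ in $\cW^1\times\cW^2$, and its increment on each interval $[t_1,t_1+T]$ has norm at most one in $\BE$. Step (3) of that proof then applies successively for $t_1=0,\,T/2,\,T,\dots$ Hence the solution is regular.
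\end{proof}

Theorem~\ref{thm-stab} is a restatement of Theorem~\ref{thm-glob}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ARW} H.~Abels, M.~Rauchecker, M.~Wilke. Well-posedness and qualitative behaviour of the Mullins--Sekerka problem with ninety-degree angle boundary contact. (2019). arXiv:1902.03611.

\bibitem{Ama97} H.~Amann. Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications. \emph{Math. Nachr.}, \textbf{186} (1997), 5--56.

\bibitem{Ama20} H.~Amann. Maximal regularity of parabolic transmission problems. (2020). arXiv:2006.04119.

\bibitem{Ang} S.B.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect.~A}, \textbf{115} (1990), 91--107.

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert, O.~Saari. Nonlocal self-improving properties: a functional analytic approach. \emph{Tunis. J. Math.}, \textbf{1} (2019), 151--183.

\bibitem{EPS} J.~Escher, J.~Pr\"uss, G.~Simonett. Analytic solutions for a Stefan problem with Gibbs--Thomson correction. \emph{J.~reine angew. Math.}, \textbf{563} (2003), 1--52.

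\bibitem{FH} P.K.~Friz, M.~Hairer. \emph{A Course on Rough Paths}. Second edition, Springer, Cham, 2020.

\bibitem{GNS} H.~Garcke, B.~Nestler, B.~Stinner. A diffuse interface model for alloys with multiple components and phases. \emph{SIAM J. Appl. Math.}, \textbf{64} (2004), 775--799.

\bibitem{GKLMS} M.V.~Gnann, H.~Kn\"upfer, K.M.~Lam, N.~Masmoudi, J.~Sauer. Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip. (2026). arXiv:2611.22008.

\bibitem{Gri} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem{GR} K.~Gr\"oger, J.~Rehberg. Resolvent estimates in $W^{-1,p}$ for second order elliptic differential operators in case of mixed boundary conditions. \emph{Math. Ann.}, \textbf{285} (1989), 105--113.

\bibitem{GTY} Y.~Guo, I.~Tice, X.~Yang. Asymptotic stability of capillary surfaces in three dimensions. (2026). arXiv:2611.40143.

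\bibitem{Han} E.~Hanzawa. Classical solutions of the Stefan problem. \emph{T\^ohoku Math. J.}, \textbf{33} (1981), 297--335.

\bibitem{HS} S.~Hensel, K.~Stinson. Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow. \emph{Arch. Ration. Mech. Anal.}, \textbf{248} (2024), Paper No.~8.

\bibitem{KM} H.~Kn\"upfer, N.~Masmoudi. Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation. \emph{Arch. Ration. Mech. Anal.}, \textbf{218} (2015), 589--646.

\bibitem{Luc} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, \textbf{1} (1990), 101--111.

\bibitem{Mei} H.~Meinlschmidt. Nonautonomous maximal parabolic regularity for nonsmooth quasilinear parabolic systems. (2023). arXiv:2312.13852.

\bibitem{Mey} N.G.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa}, \textbf{17} (1963), 189--206.

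\bibitem{PS16} J.~Pr\"uss, G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, Basel, 2016.

\bibitem{PS18} J.~Pr\"uss, G.~Simonett. The Verigin problem with and without phase transition. (2016). arXiv:1606.03684.

\bibitem{PSW} J.~Pr\"uss, G.~Simonett, M.~Wilke. The Rayleigh--Taylor instability for the Verigin problem with and without phase transition. \emph{NoDEA Nonlinear Differential Equations Appl.}, \textbf{26} (2019), Paper No.~18.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett, R.~Zacher. Qualitative behavior of solutions for thermodynamically consistent Stefan problems with surface tension. \emph{Arch. Ration. Mech. Anal.}, \textbf{207} (2013), 611--667.

\bibitem{Rad} E.V.~Radkevich. On conditions for the existence of a classical solution of the modified Stefan problem (the Gibbs--Thomson law). \emph{Mat. Sb.}, \textbf{183}(2) (1992), 77--101.

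\bibitem{Rau} M.~Rauchecker. Strong solutions to the Stefan problem with Gibbs--Thomson correction and boundary contact. (2020). arXiv:2001.06438.

\bibitem{Sne} I.Ya.~\v{S}ne\u{\i}berg. Spectral properties of linear operators in interpolation families of Banach spaces. \emph{Mat. Issled.}, \textbf{9} (1974), 214--229.

\bibitem{You} L.C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, \textbf{67} (1936), 251--282.

\end{thebibliography}}

\end{document}
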